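\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\oO}{\mathrm{O}}
\newcommand{\oU}{\mathrm{U}}
\newcommand{\oH}{\mathrm{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\ft}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\abs}[1]{\lvert#1\rvert}
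\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\begin{document}

\title[A short proof of the nonvanishing hypothesis]{A short proof of the nonvanishing hypothesis at infinity for Rankin-Selberg convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short algebraic proof of Sun's nonvanishing theorem for the archimedean modular symbols of $\GL(n)\times\GL(n-1)$, at real and at complex places.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This paper gives a new proof of the nonvanishing hypothesis for $\GL(n)\times \GL(n-1)$, a theorem of B.~Sun \cite{Sun1} that underlies the study of critical values of Rankin-Selberg L-functions by modular symbols. We write the proof for real groups. It applies to complex groups as well, as explained in Section \ref{s6}.

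Let $n\geq 2$. For a dominant weight $\mu\in\Z^n$, let $F_\mu$ be the irreducible algebraic representation of $\GL_n(\C)$ with highest weight $\mu$. Let $\pi_\mu$ be an irreducible Casselman-Wallach representation of $\GL_n(\R)$ whose restriction to $\SL_n^{\pm}(\R)$ is unitarizable and tempered, and which satisfies
\[
 \oH^*(\mathfrak{gl}_n(\C),\GO(n)^\circ;F_\mu^\vee\otimes\pi_\mu)\neq 0.
\]
Here $\GO(n)=\R^\times\cdot\oO(n)$, and $^\circ$ and $^\vee$ denote the identity component and the contragredient. Such a $\pi_\mu$ exists exactly when $\mu_i+\mu_{n+1-i}$ is independent of $i$, and its cohomology begins in degree $b_n:=\lfloor n^2/4\rfloor$ (see \cite[Section 3]{Clo}). Let $F_\nu$ and $\pi_\nu$ be data of the same kind for $\GL_{n-1}$. Put
\begin{gather*}
 G:=\GL_n(\R)\times\GL_{n-1}(\R),\qquad F:=F_\mu\otimes F_\nu,\qquad \pi:=\pi_\mu\widehat\otimes\pi_\nu,\\
 K:=\oO(n)\times\oO(n-1),\qquad \tilde K:=\GO(n)\times\GO(n-1).
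\end{gather*}
Embed $H:=\GL_{n-1}(\R)$ in $G$ by $h\mapsto(\operatorname{diag}(h,1),h)$, and put $C:=H\cap\tilde K=\oO(n-1)$. Complexified groups carry a subscript $\C$, and complexified Lie algebras are written with gothic letters. We have
\[
 d:=\dim\h/\fc=b_n+b_{n-1}.
\]

Suppose that for some $j\in\Z$ there is a nonzero functional
\[
 \phi_F\in\Hom_{H_\C}(F^\vee,{\det}^j).
\]
Then $\frac12+j$ is critical for $\pi_\mu\times\pi_\nu$ by \cite[Theorem 2.3]{KS}, and the Rankin-Selberg integrals \cite{Jac} at this point define a nonzero continuous functional
\[
 \phi_\pi\in\Hom_H(\pi,\abs{\det}^{-j}).
\]
Nothing else about these integrals will be used. Write $\sgn:=\det\abs{\det}^{-1}$.

\begin{introtheorem}[Sun]\label{main}
The map
\begin{equation}\label{symbol}
 \oH^{d}(\g,\tilde K^\circ;F^\vee\otimes\pi)\rightarrow \oH^{d}(\h,C^\circ;\sgn^j),
\end{equation}
obtained by restricting to $\h$ and applying $\phi_F\otimes\phi_\pi$, is nonzero.
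\end{introtheorem}

The case $n=2$ goes back to Hecke, and the case $n=3$ to Mazur \cite[Theorem 3.8]{Sch} and Kasten-Schmidt \cite{KS}. For general $n$, Sun constructs a second functional, which is nonzero on the minimal $K$-type, and compares it with $\phi_\pi$ by the multiplicity one theorem \cite{AG,SZ}. His construction uses convergence estimates and a positivity theorem \cite{Sun3} for the matrix coefficients of an auxiliary tempered representation. It then follows the minimal $K$-type through a translation functor, with the help of PRV components. Later work proves period relations and extends the theorem to generic representations \cite{LLS,JLS}. At complex places the map has also been computed exactly \cite{HMN,JT}, starting from the recurrence relations of \cite{IM}. We do not address these refinements.

The proof below needs no second functional, no multiplicity one theorem, no matrix coefficients and no PRV components. In place of cohomological induction, it uses the standard realization of $\pi$ on the flag variety $X$ of $G_\C$. The Harish-Chandra module of $\pi$ is a sum of spaces of ``polar parts'' along closed $K^\circ_\C$-orbits $Q\subset X$. The group $H_\C$ acts simply transitively on an open set $X_0\subset X$, which is the complement of the zero set of an invariant section $e$ of a line bundle. There are two steps.
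\begin{itemize}
\item Over $X_0$, the vector fields from $\h$ span every tangent space. Integration by parts therefore reduces each polar part to a multiple of a single simple pole. This pole is the value of an explicit cocycle on $\wedge^d(\h/\fc)$.
\item The denominators $e^k$ introduced in the first step are harmless, because multiplication by $e^k$ has a left inverse modulo $\h$. The inverse comes from the Casimir element.
\end{itemize}
Hence an equivariant functional that kills the cocycle kills the whole summand.

\begin{example}
Let $n=2$ and let $F$ be trivial. Then $X=\mathbb P^1$, $X_0=\C^\times$, and $\h$ is spanned by $z\frac{d}{dz}$. For $Q=\{\mathbf i\}$, where $\mathbf i=\sqrt{-1}$, the polar parts are spanned by $(z-\mathbf i)^{-k}$, $k\geq1$. The identity
\[
 z\tfrac{d}{dz}(z-\mathbf i)^{-k}=-k(z-\mathbf i)^{-k}-k\mathbf i\,(z-\mathbf i)^{-k-1}
\]
shows that an invariant functional is determined by its value at $(z-\mathbf i)^{-1}$. For $n\geq3$ the orbit $Q$ is not contained in $X_0$, and the second step is needed.
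\end{example}

Several ideas are borrowed. The transversality of $\h$ to a Borel subalgebra is central in \cite{Sun1}. So is tensoring with a finite dimensional representation that has an $H$-eigenvector, where Sun credits M.~Harris with suggesting translation functors. In \cite{Sun2}, transversality is used to construct algebraic functionals that are nonzero on the bottom layer; what we need is the complementary fact that there are no others. The Casimir splitting in Lemma \ref{inverse} is the one used by Beilinson and Bernstein \cite{BB}. The resulting identity, and the use of an inner product to see that its constant is nonzero, are modelled on Sato's $b$-functions (see \cite{Kim}). Lemma \ref{inverse} is also close to the results of Harris, Kobayashi and Speh on translating symmetry breaking operators, which are described in \cite[Section 2]{KoS}.

Section \ref{s2} constructs the left inverse, and Section \ref{s3} recalls the realization of $\pi$ and writes down the cocycle. The two steps are carried out in Section \ref{s4}. Theorem \ref{main} follows in Section \ref{s5}, and its complex analog in Section \ref{s6}.

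\section{Finite dimensional representations}\label{s2}

\subsection{Line bundles}
Let $X$ be the variety of Borel subalgebras of $\g$. We use the Zariski topology and identify a vector bundle with its sheaf of sections. For a weight $\lambda$ of $G_\C$, let $L_\lambda$ be the homogeneous line bundle whose fibre at the negative Borel subalgebra has weight $\lambda$. If $\lambda$ is dominant, then $\Gamma(X,L_\lambda)$ is irreducible with highest weight $\lambda$, by the Borel-Weil theorem. Thus
\[
 F=\Gamma(X,L),\qquad\text{where } L:=L_\xi\text{ and }\xi:=(\mu,\nu).
\]
The enveloping algebra $\cU(\g)$ acts on each sheaf $L_\lambda$, and its center $\cZ(\g)$ acts by scalars. The Casimir element $\Delta$ of the trace form acts by
\[
 c(\lambda):=\abs{\lambda+\rho}^2-\abs{\rho}^2,
\]
where $\rho$ is half the sum of the positive roots.

The functional $\phi_F$ is evaluation at a nonzero vector $f\in F$, and $h.f=\det(h)^{-j}f$ for $h\in H_\C$. Let $\chi:=-j\tr$ be the differential of this character, and put
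\[
 \h_\chi:=\{Y-\chi(Y)\mid Y\in\h\}\subset\cU(\g).
\]
For an $\h$-module $M$, write $\h_\chi M$ for the span of the vectors $Tw$ with $T\in\h_\chi$ and $w\in M$. Then
\begin{equation}\label{chi}
 \h_\chi f=0\qquad\text{and}\qquad\phi_\pi(\h_\chi\pi)=0.
\end{equation}
We shall also use the compact real forms $G_{\mathrm u}:=\oU(n)\times\oU(n-1)$ of $G_\C$ and $H_{\mathrm u}:=G_{\mathrm u}\cap H_\C$ of $H_\C$.

\subsection{Two classical lemmas}
Both lemmas are known; compare \cite[Lemma 2.1]{Sun1} and \cite{Kn}. We include their short proofs.

\begin{lem}\label{orbit}
The group $H_\C$ acts simply transitively on an open subset $X_0$ of $X$. There is an $H_\C$-invariant section $e\in\Gamma(X,L_{2\rho})$ such that $X_0=\{e\neq0\}$.
\end{lem}

\begin{proof}
A point of $X$ is a pair of complete flags, in $\C^n$ and in $\C^{n-1}$. Let $u_1,\dots,u_n$ be the standard basis, and take the flags given by the ordered bases
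\[
 (u_1+\dots+u_n,\,u_{n-1},\dots,u_1)\qquad\text{and}\qquad(u_1,\dots,u_{n-1}).
\]
Suppose that $h\in H_\C$ fixes both. The first flag meets $\C^{n-1}$ in the opposite of the second, so $h$ is diagonal. Since $h$ fixes $u_n$ and the line through $u_1+\dots+u_n$, we get $h=1$. As $\dim X=(n-1)^2=\dim H_\C$, the orbit $X_0$ of this point is open. It is the only open orbit because $X$ is irreducible.

Let $e$ be the wedge product of the vector fields defined by a basis of $\h$. It is a section of $\det T_X=L_{2\rho}$, and is invariant because $H_\C$ acts trivially on $\det\h$. It is nonzero exactly at the points whose orbit is open.
\end{proof}

\begin{lem}\label{center}
One has $\cU(\g)^{H_\C}\subset\cZ(\g)+\h_\chi\,\cU(\g)$.
\end{lem}

\begin{proof}
Identify the symmetric algebra $S(\g)$ with $\C[\g]$ by the trace form. Then $\h S(\g)$ is the ideal of the subspace
\[
 \h^\perp=\left\{(x,-A)\ \middle|\ x=\begin{bmatrix}A&v\\ w&a\end{bmatrix}\in\mathfrak{gl}_n(\C),\ A\in\mathfrak{gl}_{n-1}(\C)\right\}.
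\]
We claim that the restriction map
\begin{equation}\label{res}
 \C[\g]^{G_\C}\rightarrow\C[\h^\perp]^{H_\C}
\end{equation}
is surjective. By the first fundamental theorem of invariant theory for a matrix, a vector and a covector (see \cite{Pr}), the target is generated by $a$, $\tr A^k$ and $wA^kv$, for $k\geq0$. The identity
\[
 \frac{\det(t-x)}{\det(t-A)}=t-a-\sum_{k\geq0}wA^kv\;t^{-k-1}
\]
shows that all these generators are polynomials in the coefficients of $\det(t-x)$ and $\det(t-A)$. This proves the claim.

Now let $\beta\in\cU(\g)^{H_\C}$ have order $k$. By the claim, its symbol is congruent modulo $\h S^{k-1}(\g)$ to an element of $S^k(\g)^{G_\C}$. Hence $\beta=z+\beta_1+\beta_2$, where $z\in\cZ(\g)$, $\beta_1\in\h_\chi\cU(\g)$, and $\beta_2$ has order less than $k$. Averaging over $H_{\mathrm u}$, we may assume that $\beta_2$ is invariant. The lemma follows by induction on $k$.
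\end{proof}

\subsection{A left inverse}
The next lemma is where the existence of $f$ is essential.

\begin{lem}\label{inverse}
Let $\epsilon$ be a dominant weight and let $s\in\Gamma(X,L_\epsilon)$ be a nonzero $H_\C$-invariant section. Then there are a morphism of sheaves of $\h$-modules $\partial:L\otimes L_\epsilon\rightarrow L$ and an element $\beta\in1+\h_\chi\cU(\g)$ such that
\[
 \partial(su)=\beta u\qquad\text{for every local section $u$ of $L$.}
\]
\end{lem}

\begin{proof}
Put $E:=\Gamma(X,L_\epsilon)$. Multiplication is a surjective morphism of sheaves of $\g$-modules
\[
 m:L\otimes_\C E\rightarrow L\otimes L_\epsilon .
\]
Its kernel has a filtration by homogeneous subbundles with quotients $L_{\xi+\eta}$, where $\eta$ runs with multiplicities over the weights of $E$ other than $\epsilon$. For these weights,
\[
 c(\xi+\epsilon)-c(\xi+\eta)=2(\xi+\rho,\epsilon-\eta)+\abs{\epsilon}^2-\abs{\eta}^2>0.
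\]
We may therefore form the central element
\[
 p:=\prod_{\eta}\frac{\Delta-c(\xi+\eta)}{c(\xi+\epsilon)-c(\xi+\eta)}.
\]
Acting on $L\otimes_\C E$, it kills $\ker m$ and satisfies $m\circ p=m$. Hence $p=\sigma\circ m$ for a morphism of sheaves of $\g$-modules $\sigma:L\otimes L_\epsilon\rightarrow L\otimes_\C E$, and $p$ is idempotent on $L\otimes_\C E$.

Choose $G_{\mathrm u}$-invariant inner products on $F$ and $E$ for which $f$ and $s$ are unit vectors. The functional $s^*:=\la\,\cdot\,,s\ra$ is $H_\C$-invariant, so
\[
 \partial_0:=(1\otimes s^*)\circ\sigma:\ L\otimes L_\epsilon\rightarrow L
\]
commutes with $\h$. The element $p$ acts on $L\otimes_\C E$ through a $G_\C$-invariant element of $\cU(\g)\otimes\operatorname{End}(E)$. Contracting this element with $s$ and $s^*$ gives $\beta_0\in\cU(\g)^{H_\C}$ such that
\[
 \partial_0(su)=(1\otimes s^*)\,p(u\otimes s)=\beta_0u .
\]
By Lemma \ref{center}, $\beta_0=z+\beta_1$ with $z\in\cZ(\g)$ and $\beta_1\in\h_\chi\cU(\g)$. Let $b$ be the scalar by which $z$ acts on $L$. If $b\neq0$, then $\partial:=b^{-1}\partial_0$ and $\beta:=1+b^{-1}\beta_1$ have the required properties.

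To compute $b$, take $u=f$. The decomposition $F=\C f\oplus f^\perp$ is stable under $H_{\mathrm u}$, hence under $\h$, and so $\h_\chi F\subset f^\perp$ by \eqref{chi}. On $F\otimes E$ the operator $\Delta$ is self-adjoint, so $p$ is an orthogonal projection. Therefore
\[
 b=\la\beta_0f,f\ra=\la p(f\otimes s),f\otimes s\ra=\lVert p(f\otimes s)\rVert^2.
\]
This is nonzero, because $m(p(f\otimes s))=sf$ is a product of two nonzero sections on the irreducible variety $X$.
\end{proof}

\section{Cohomological representations}\label{s3}

\subsection{Polar parts along a closed orbit}\label{polar}
Let $\theta$ be the complexified Cartan involution $g\mapsto(g^{\mathrm t})^{-1}$ of $G_\C$. It acts on $X$, it preserves $H_\C$, and its fixed points in $G_\C$ and $H_\C$ are $K_\C$ and $C_\C$. By a \emph{closed orbit} we mean the $K_\C^\circ$-orbit $Q$ of a $\theta$-stable Borel subalgebra. It is a copy of the flag variety of $\fk$, so it is smooth, closed and irreducible. Every point of $Q$ is fixed by $\theta$.

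Let $r$ be the codimension of $Q$ and $N$ its normal bundle. For $Y\in\g$, let $\bar Y\in\Gamma(Q,N)$ be the normal component of the vector field by which $Y$ acts. Define
\[
 \cM:=\cH^r_Q(L)\qquad\text{and}\qquad V_Q:=\Gamma(X,\cM),
\]
where $\cH_Q^r$ is the local cohomology sheaf \cite{Gr}. In terms of local equations $t_1,\dots,t_r$ of $Q$, this is the sheaf of polar parts
\[
 L\bigl[(t_1\cdots t_r)^{-1}\bigr]\Big/\sum_{i}L\bigl[(t_1\cdots\widehat{t_i}\cdots t_r)^{-1}\bigr].
\]
We use the following standard properties.
\begin{itemize}
\item[(a)] $\cH^r_Q$ is a linear functor on sheaves of complex vector spaces. In particular $\g$ acts on $\cM$. The sheaf $\cM$ is quasi-coherent, $K_\C^\circ$-equivariant and supported on $Q$, and $V_Q$ is a $(\g,K^\circ)$-module. For every line bundle $L'$ one has $\cH^r_Q(L\otimes L')=\cM\otimes L'$.
\item[(b)] Let $\cM_k\subset\cM$ be the subsheaf killed by the $(k+1)$-th power of the ideal of $Q$. Then $\cM=\bigcup_{k\geq0}\cM_k$, and there are equivariant identifications
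\[
 \cM_0=\det N\otimes L|_Q,\qquad \cM_k/\cM_{k-1}=S^kN\otimes\cM_0 .
\]
Each $Y\in\g$ maps $\cM_k$ to $\cM_{k+1}$, and acts on the graded sheaf as multiplication by $\bar Y$.
\end{itemize}
In local coordinates, (b) expresses the fact that $\cM_k$ is spanned by the derivatives of order at most $k$, with respect to $t_1,\dots,t_r$, of the simple poles $u/(t_1\cdots t_r)$.

\subsection{The realization}
The following is the classification of tempered cohomological representations in its geometric form. It is a special case of the duality theorem of \cite{HMSW} combined with \cite{VZ}, and it does not involve $H$. We recall the derivation in order to fix the parameters.

\begin{prp}\label{realize}
As a $(\g,K^\circ)$-module, the space of $K$-finite vectors of $\pi$ is a finite direct sum of modules $V_Q$ attached to closed orbits.
\end{prp}

\begin{proof}
By Wigner's lemma, $\pi$ has the infinitesimal character of $F$, as does each $V_Q$. In particular the center of $\g$ acts on all of them by the same character, so we may pass to the derived group of $G^\circ$. There $\pi$ is a finite sum of irreducible tempered representations. They are permuted transitively by $K$, so each has nonzero cohomology with coefficients in $F^\vee$. We quote two results, valid for connected linear semisimple groups.

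(i) The Harish-Chandra module of an irreducible tempered representation with nonzero cohomology with coefficients in $F^\vee$ is $A_\fb(\xi)$, for some $\theta$-stable Borel subalgebra $\fb=\ft\oplus\fn$ (\cite[Theorem 5.6]{VZ} and \cite[Theorem III.5.1]{BW}). Here $\xi$ is the $\fb$-highest weight of $F$. Let $\g=\fk\oplus\fp$ be the Cartan decomposition, and let $\Lambda$ be the sum of $\xi|_{\ft\cap\fk}$ and all the weights of $\fn\cap\fp$. By \cite[Theorem 5.3]{VZ}, $A_\fb(\xi)$ is the unique irreducible module with the following properties: it has the infinitesimal character of $F$; it contains the $\fk$-type of highest weight $\Lambda$; and the highest weight of each of its $\fk$-types is $\Lambda$ plus a sum of weights of $\fn\cap\fp$.

(ii) By Kashiwara's theorem, $\cM$ is an irreducible module over the sheaf of differential operators on $L$. Since $\xi$ is dominant, the Beilinson-Bernstein theorem \cite{BB} implies that $V_Q$ is an irreducible $\g$-module (see \cite[Sections 1.6, 1.7 and 11.2]{HTT}).

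Given $\fb$ as in (i), let $Q$ be the orbit of the opposite Borel subalgebra. The fibre of $N$ at that point has the same weights as $\fn\cap\fp$. By (b) and the Borel-Weil theorem for $\fk$, the space $\Gamma(X,\cM_0)$ is the $\fk$-type of highest weight $\Lambda$, and all $\fk$-types of $V_Q$ have the form required in (i). Thus $V_Q\cong A_\fb(\xi)$.
\end{proof}

\subsection{A cocycle}\label{cocycle}
The algebra $\tilde\fk$ is the sum of $\fk$ and the center of $\g$, so $\bar Y=0$ for $Y\in\tilde\fk$. We therefore have a $K^\circ$-equivariant map
\begin{align*}
 \omega_Q:\wedge^r(\g/\tilde\fk)\otimes F&\rightarrow\Gamma(X,\cM_0)\subset V_Q,\\
 (Y_1\wedge\dots\wedge Y_r)\otimes u&\mapsto(\bar Y_1\wedge\dots\wedge\bar Y_r)\otimes u|_Q .
\end{align*}
Suppose that $V_Q$ is a summand of $\pi$. The connected center of $G$ acts trivially on $F^\vee\otimes\pi$, so we may regard $\omega_Q$ as a cochain
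\[
 \omega_Q\in\Hom_{\tilde K^\circ}(\wedge^r(\g/\tilde\fk),F^\vee\otimes\pi).
\]
Since $\pi$ is unitarizable on the derived group and has the same Casimir eigenvalue as $F$, the differential of this cochain complex is zero \cite[Proposition II.3.1]{BW}. Hence $\omega_Q$ is a cocycle.

\section{Cohomological test vectors}\label{s4}

\subsection{The result}
Fix elements $Y_1,\dots,Y_d\in\h$ that form a basis of $\h/\fc$. For a closed orbit $Q$ of codimension $d$, put
\[
 v_Q:=\omega_Q\bigl((Y_1\wedge\dots\wedge Y_d)\otimes f\bigr)\in V_Q .
\]

\begin{prp}\label{test}
Let $Q$ be a closed orbit such that $V_Q\neq\h_\chi V_Q$. Then $Q$ has codimension $d$, and
\[
 V_Q=\C v_Q+\h_\chi V_Q .
\]
\end{prp}

We keep the notation of Section \ref{polar}, and put $M:=\Gamma(X_0,\cM)$.

\subsection{On the open orbit}

\begin{lem}\label{open}
If $Q$ meets $X_0$, then $r=d$ and $M=\C\,v_Q|_{X_0}+\h_\chi M$.
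\end{lem}

\begin{proof}
Choose $x\in Z:=Q\cap X_0$, and identify $H_\C$ with $X_0$ by $h\mapsto hx$. Since $\theta(hx)=\theta(h)x$, the fixed points of $\theta$ in $X_0$ form the subgroup $C_\C$. The set $Z$ is irreducible, lies in $C_\C$ and contains $C_\C^\circ$. Hence $Z=C_\C^\circ$. It follows that $r=d$ and that $\bar Y_1,\dots,\bar Y_d$ is a frame of $N$ over $Z$.

Put $M_k:=\Gamma(X_0,\cM_k)$, so that $M=\bigcup_kM_k$. By (b), every element of $M_k$ is congruent modulo $M_{k-1}$ to a sum of elements $Y_{i_1}\cdots Y_{i_k}w$ with $w\in M_0$. Modulo $\h_\chi M$, such an element equals $\chi(Y_{i_1})\cdots\chi(Y_{i_k})w$. By induction on $k$,
\[
 M=M_0+\h_\chi M .
\]

The section $f$ is a nonzero $H_\C$-eigenvector, so it vanishes nowhere on $X_0$. Therefore $v:=v_Q|_{X_0}$ trivializes the line bundle $\cM_0$ over $Z$, and $M_0=\C[Z]\,v$. The connected group $C^\circ$ acts trivially on $\wedge^d(\h/\fc)$. Together with \eqref{chi}, this gives
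\[
 (Y-\chi(Y))(\varphi v)=(Y\varphi)\,v\qquad(Y\in\fc,\ \varphi\in\C[Z]).
\]
Finally, $\C[Z]=\C\oplus\fc\,\C[Z]$, since the regular representation of the connected reductive group $C_\C^\circ$ is completely reducible and its invariants are the constants. Thus $M_0\subset\C v+\h_\chi M$.
\end{proof}

\subsection{Clearing denominators}

\begin{lem}\label{clear}
If $v\in V_Q$ and $v|_{X_0}\in\h_\chi M$, then $v\in\h_\chi V_Q$.
\end{lem}

\begin{proof}
Write $v|_{X_0}=\sum_iT_iw_i$ with $T_i\in\h_\chi$ and $w_i\in M$. Recall that $X_0=\{e\neq0\}$ and that $\cM$ is quasi-coherent. By \cite[Lemma II.5.14]{Ha}, a section over $X_0$ extends to $X$ after multiplication by a power of $e$, and a global section that vanishes on $X_0$ is killed by a power of $e$. Multiplication by $e$ commutes with $\h$. So for large $k$ there are $\tilde w_i\in\Gamma(X,\cM\otimes L_{2k\rho})$ such that
\[
 e^kv=\sum_iT_i\tilde w_i .
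\]
Let $\partial$ and $\beta$ be given by Lemma \ref{inverse} for $s=e^k$. Applying the functor $\Gamma(X,\cH_Q^r(\,\cdot\,))$, we obtain an $\h$-linear map $\partial:\Gamma(X,\cM\otimes L_{2k\rho})\rightarrow V_Q$ with $\partial(e^kv)=\beta v$. Hence
\[
 \beta v=\sum_iT_i\,\partial\tilde w_i\in\h_\chi V_Q .
\]
Since $\beta\in1+\h_\chi\cU(\g)$, we conclude that $v\in\h_\chi V_Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{test}]
If $Q$ did not meet $X_0$, then $M$ would be zero, and Lemma \ref{clear} would give $V_Q=\h_\chi V_Q$. So Lemma \ref{open} applies. It shows that $r=d$, and that for each $v\in V_Q$ there is $a\in\C$ with $(v-av_Q)|_{X_0}\in\h_\chi M$. By Lemma \ref{clear}, $v-av_Q\in\h_\chi V_Q$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

The functional $\phi_\pi$ is continuous and nonzero, and the $K$-finite vectors are dense in $\pi$. By Proposition \ref{realize}, $\phi_\pi$ is nonzero on some summand $V_Q$. It kills $\h_\chi V_Q$ by \eqref{chi}. Proposition \ref{test} therefore shows that $Q$ has codimension $d$ and that
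\[
 \phi_\pi(v_Q)\neq0 .
\]

The cocycle $\omega_Q$ of Section \ref{cocycle} has degree $d$. Its image under \eqref{symbol} is represented by the cochain
\[
 Y_1\wedge\dots\wedge Y_d\ \mapsto\ \phi_\pi\Bigl(\omega_Q\bigl((Y_1\wedge\dots\wedge Y_d)\otimes f\bigr)\Bigr)=\phi_\pi(v_Q),
\]
which is nonzero. Now $(\h,\fc)$ is a symmetric pair and $\h$ acts trivially on $\sgn^j$, so the complex computing $\oH^*(\h,C^\circ;\sgn^j)$ has zero differential. The class of this cochain is thus nonzero, and Theorem \ref{main} is proved. \qed

\begin{remark}
The argument also yields multiplicity one in this case, even without continuity. The group $K$ is generated by $K^\circ$, $C$ and central elements, so the Harish-Chandra module of $\pi$ is spanned by the $C$-translates of $V_Q$. An $(\h,C)$-equivariant map from it to $\abs{\det}^{-j}$ is therefore determined by its value at $v_Q$, and is a multiple of $\phi_\pi$.
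\end{remark}

\section{The case of complex groups}\label{s6}

\subsection{The result}
Let $\K$ be a local field isomorphic to $\C$, with normalized absolute value $\abs{\,\cdot\,}_\K$. In this section,
\begin{gather*}
 G:=\GL_n(\K)\times\GL_{n-1}(\K),\qquad H:=\GL_{n-1}(\K),\qquad C:=\oU(n-1),\\
 K:=\oU(n)\times\oU(n-1),\qquad\tilde K:=\GU(n)\times\GU(n-1),
\end{gather*}
where $\GU(n)=\K^\times\cdot\oU(n)$, and all groups are viewed as real Lie groups. The two isomorphisms $\K\cong\C$ identify $G_\C$ and $H_\C$ with the squares of the groups so denoted before.

Let $F_\mu$ be an irreducible algebraic representation of $\GL_n(\C)\times\GL_n(\C)$. Let $\pi_\mu$ be an irreducible Casselman-Wallach representation of $\GL_n(\K)$, unitarizable and tempered on $\SL_n(\K)$, such that
\[
 \oH^*(\mathfrak{gl}_n(\C)\times\mathfrak{gl}_n(\C),\GU(n);F_\mu^\vee\otimes\pi_\mu)\neq0.
\]
This cohomology begins in degree $b_n:=n(n-1)/2$. Take $F_\nu$ and $\pi_\nu$ likewise for $n-1$, and form $F$ and $\pi$ as before. Again
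\[
 d:=\dim\h/\fc=(n-1)^2=b_n+b_{n-1}.
\]
Suppose that $j\in\Z$ and that $\phi_F\in\Hom_{H_\C}(F^\vee,{\det}^j\otimes{\det}^j)$ is nonzero. Let $\phi_\pi\in\Hom_H(\pi,\abs{\det}_\K^{-j})$ be a nonzero continuous functional, for instance the one given by the Rankin-Selberg integrals.

\begin{introtheorem}[Sun]\label{main2}
The map
\[
 \oH^d(\g,\tilde K;F^\vee\otimes\pi)\rightarrow\oH^d(\h,C;\C),
\]
obtained by restricting to $\h$ and applying $\phi_F\otimes\phi_\pi$, is nonzero.
\end{introtheorem}

\subsection{The proof}
Replace $G_{\mathrm u}$ and $H_{\mathrm u}$ by their squares, and put
\[
 \chi(Y,Y'):=-j(\tr Y+\tr Y'),\qquad\theta(g,g'):=\bigl((g'^{\,\mathrm t})^{-1},(g^{\mathrm t})^{-1}\bigr).
\]
Then \eqref{chi} holds. The involution $\theta$ preserves $H_\C$, its fixed points in $G_\C$ and $H_\C$ are $K_\C$ and $C_\C$, and $\tilde\fk$ is the sum of $\fk$ and the center of $\g$.

Sections \ref{s2}--\ref{s5} use the matrix form of the pair $(G_\C,H_\C)$ in only two places: the existence of a free open orbit in Lemma \ref{orbit}, and the surjectivity of \eqref{res}. The new flag variety is the square of the old one, so the square of the old orbit is free and open. The new map \eqref{res} is the tensor square of the old one, so it is surjective. The results quoted in Section \ref{s3} apply to the connected semisimple group $\SL_n(\K)\times\SL_{n-1}(\K)$. Hence Lemma \ref{inverse}, Propositions \ref{realize} and \ref{test}, and the argument of Section \ref{s5} hold word for word, with $\C$ in place of $\sgn^j$. This proves Theorem \ref{main2}. \qed

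\end{document}
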